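# On horizon terms in time-dependent AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a free scalar, the $\epsilon$-prescription of the bulk propagator selects the boundary condition at the horizon and removes the horizon term from the two-point function. We ask how far this extends to interacting scalars on a black brane. We prove the conjecture of Loganayagam, Martin and Sharma that closed-time-path Witten diagrams reduce, at every loop order, to thermal diagrams outside the horizon. We then establish the same reduction for arbitrary covariant derivative couplings, for all trees and all Pauli–Villars regulated tadpole-free loop graphs. For out-of-time-order correlators an infinitesimal $\epsilon$ no longer suffices. We compute the missing horizon term for every contact diagram and identify the operator orderings that allow it.

## 1 Introduction

The AdS/CFT dictionary [1] was first made quantitative in Euclidean signature, where regularity in the interior fixes the bulk field. In Lorentzian signature one must also decide which waves are allowed at a horizon, and whether the horizon contributes to the action. Son and Starinets [2] proposed to keep ingoing waves and discard the horizon term. Satoh and Troost [3] derived both rules for a free scalar on the Poincaré patch. They observed that the $\epsilon$-prescription also regulates the radial problem, so that it selects the ingoing wave and damps it at the horizon. They left open higher-point functions and general operator orderings.

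The closed time path has since acquired bulk descriptions [4, 5, 6]. The most convenient one is a complex radial contour that encircles the horizon [7, 8]. For non-derivative couplings, contact and exchange diagrams on this contour reduce to exterior integrals [8, 9]. Loganayagam and Martin [10] conjectured a closed formula for all trees and checked it up to four vertices. With Sharma [11] they conjectured its extension to all tadpole-free loop graphs, with checks up to three loops.

Both conjectures exclude derivative couplings. These produce poles at the horizon, and contributions localised there [12, 13], and it was expected in [10] that they would require the full contour computation. In recent work on cubic gravitational vertices [14], even unitarity and the KMS condition are verified vertex by vertex. Out-of-time-order contours have been treated at tree level for non-derivative couplings [15].

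In this paper we prove the conjectures of [10, 11], with tadpoles allowed, and show that their formula also holds for covariant derivative couplings. For trees the mechanism is that of [3] with a *finite* $\epsilon$: the exterior integrals converge at large $\epsilon$, and their continuation to $\epsilon=0$ is the whole answer. For out-of-time-order correlators this continuation crosses poles, which leave a horizon term. We work on a fixed background with a radial cut-off. As in [11], the statements about loops concern the radial integrals at fixed loop momenta.

Section 2 sets up the radial problem. In section 3 we rewrite the contour propagator and prove the conjectures. Section 4 deals with derivative couplings, and section 5 with general operator orderings. We conclude in section 6. Two appendices contain estimates and a comparison of conventions.

## 2 Wave functions outside the horizon

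We first reduce the bulk theory to a one-dimensional problem, as in [3].

### 2.1 The radial problem

The background is
$$ds^2=-F\,dt^2+\frac{dr^2}{F}+S^2\,d\mathbf x^2_{d-1},\qquad r_h<r\le r_c .\tag{2.1}$$
The functions $F(r)$ and $S(r)$ are real analytic on $[r_h,r_c]$. They are positive, except that $F(r_h)=0$ with $F'(r_h)=2\kappa>0$. The inverse temperature is $\beta=2\pi/\kappa$. We use the coordinates
$$y=\int_r^{r_c}\frac{dr'}{F},\qquad \rho=e^{-2\kappa y},\qquad t_\mp=t\mp y .$$
The cut-off is at $y=0$, and $\rho$ is an analytic coordinate with a simple zero at the horizon. The metric is analytic and non-degenerate at $\rho=0$ in the ingoing chart $(t_-,\rho,\mathbf x)$ and in the outgoing chart $(t_+,\rho,\mathbf x)$. We write $\mathcal A$ for the smooth functions of $\rho\in[0,1]$ that are analytic in a disc around $0$.

Put $w=S^{(d-1)/2}$. A mode $\Phi=e^{-i\omega t+i\mathbf k\cdot\mathbf x}f(y)/w$ of mass $m$ obeys
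$$Lf\equiv-\partial_y^2f+(q-\omega^2)f=0,\qquad q=F\Big(m^2+\frac{\mathbf k^2}{S^2}\Big)+\frac{\partial_y^2w}{w}=\sum_{l\ge1}q_l\rho^l .\tag{2.2}$$
We suppress $\mathbf k$ from now on. The horizon is a regular singular point with exponents $\pm\sigma$, where
$$\sigma(\omega)=-\frac{i\omega}{2\kappa}.$$
The ingoing solution is $\psi_\omega=\rho^{\sigma}a_\omega$, with $a_\omega=\sum a_l\rho^l\in\mathcal A$ and
$$a_0=1,\qquad 4\kappa^2\,l\,(l+2\sigma)\,a_l=\sum_{l'=1}^{l}q_{l'}a_{l-l'} .\tag{2.3}$$
The outgoing solution is $\psi_{-\omega}$.

We will need two consequences of the Frobenius method. First, $a_l$ is a polynomial in $m^2$ of degree at most $l$. Second, if $Q\in\rho^\mu\mathcal A$ and none of $\mu,\mu+1,\dots$ equals $\pm\sigma$, then $Lf=Q$ has a solution in $\rho^\mu\mathcal A$.

### 2.2 Exterior propagators

Let $J(\omega)=\psi_\omega|_{y=0}$. It has no zero with $\mathrm{Re}\,\omega\ne0$ and $\mathrm{Im}\,\omega\ge0$. For real $\omega$ this follows from $\psi_{-\omega}=\bar\psi_\omega$ and the Wronskian $\psi_{-\omega}\partial_y\psi_\omega-\psi_\omega\partial_y\psi_{-\omega}=2i\omega$. Otherwise a zero would give a non-real eigenvalue $\omega^2$ of a self-adjoint problem.

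Let $N$ be the solution with $N=0$ and $\partial_yN=1$ at the cut-off. The retarded bulk-to-boundary and bulk propagators are
$$K_R(\omega;y)=\frac{\psi_\omega(y)}{J(\omega)},\qquad g_R(\omega;y,y')=N(y_<)\,K_R(\omega;y_>).\tag{2.4}$$
The advanced ones, $K_A$ and $g_A$, follow from $\omega\to-\omega$. These are the black brane versions of the Hankel function propagators of [3]. For real $\omega\neq0$ the Wronskian gives
$$K_R-K_A=CN,\qquad g_R-g_A=C\,N(y)N(y'),\qquad C=\frac{2i\omega}{|J|^2}.\tag{2.5}$$

### 2.3 Vertices

A local interaction with $p\ge3$ legs and incoming frequencies $\omega_i$, where $\sum\omega_i=0$, gives $\int dy\,\mathcal V$ with
$$\mathcal V(f_1,\dots,f_p)=\sum_{l_i\le D}U_{l_1\dots l_p}(\rho)\prod_i\partial_y^{\,l_i}f_i,\qquad U_{l_1\dots l_p}\in\rho^{-\ell}\mathcal A .\tag{2.6}$$
The coefficients are polynomial in frequencies and momenta, and include the measure $S^{d-1}F$. A non-derivative coupling has $D=0$ and $\ell=-1$, while $(\nabla\Phi)^4$ has $\ell=1$.

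We call a vertex *regular* if the substitution $f_i=\rho^{\pm\sigma(\omega_i)}\hat f_i$, with either sign but the same sign on all legs, gives
$$\mathcal V=\rho\sum\hat U^{\pm}_{l_1\dots l_p}\prod_i\partial_\rho^{\,l_i}\hat f_i,\qquad \hat U^\pm_{l_1\dots l_p}\in\mathcal A .\tag{2.7}$$
Every scalar built polynomially from the fields, the curvature and their covariant derivatives is regular. Indeed, $e^{-i\omega t}\rho^{\pm\sigma}=e^{-i\omega t_\mp}$, so (2.7) is that scalar written in one of the two analytic charts. A pole can appear only where ingoing and outgoing waves meet.

Derivative couplings also generate boundary terms at the cut-off, which have no bearing on the horizon. We avoid them by switching these couplings off smoothly in an arbitrarily thin layer next to $r_c$. Our identities hold for every such profile.

## 3 Bulk propagator on the contour

In this section we express the contour propagator through $g_R$ and $g_A$, and insert the result into an arbitrary graph.

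### 3.1 Two sheets

The contour $\Gamma$ of [7] runs from $\rho=1$ to a small $\rho=\delta$, circles the origin once counterclockwise, and returns to $\rho=1$. We label its straight parts, or sheets, by $\tau=0,1$. On sheet 1 the power $\rho^\mu$ has acquired a factor $e^{2\pi i\mu}$. Thus $K_R$ becomes $\lambda K_R$ and $K_A$ becomes $\lambda^{-1}K_A$, where for real $\omega\ne0$ we set
$$\lambda=e^{\beta\omega/2},\qquad n(\omega)=\frac1{e^{\beta\omega}-1},\qquad 1+n=n\lambda^2 .$$

The solution $\tilde N=-nK_R+(1+n)K_A$ equals 1 at the start of $\Gamma$. By (2.5), continuation to sheet 1 gives
$$\tilde N\to-n\lambda\,CN,\qquad N\to C^{-1}(\lambda K_R-\lambda^{-1}K_A).\tag{3.1}$$
Hence $\tilde N$ vanishes at the end of $\Gamma$. The Green function of $L$ that vanishes at both ends is therefore
$$\mathcal G=N(\text{earlier point})\,\tilde N(\text{later point}).$$

On sheet 0 the later point has the larger $y$, and on sheet 1 it has the smaller $y$. Using (3.1) and (2.5), we find
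$$\mathcal G_{00}=-ng_R+(1+n)g_A,\quad \mathcal G_{01}=\mathcal G_{10}=-n\lambda(g_R-g_A),\quad \mathcal G_{11}=-n\lambda^2g_R+ng_A .$$
Since $1+n(\omega)=-n(-\omega)$, these combine into
$$\mathcal G_{\tau\tau'}(\omega;y,y')=-\sum_{\omega_e=\pm\omega}n(\omega_e)\,e^{\beta\omega_e\tau/2}\,e^{\beta\omega_e\tau'/2}\,g_R(\omega_e;y,y').\tag{3.2}$$

This is the retarded/advanced decomposition familiar from thermal field theory [16]. Contracted with two vectors in the sheet labels, it is the single-exchange formula of [10]. We will use it point by point. Each term factorises in $\tau$ and $\tau'$, whatever the order of $y$ and $y'$.

### 3.2 From one line to any graph

We represent the two terms of (3.2) by the two directions of an arrow on the line, with $\omega_e$ the frequency flowing along the arrow. A free solution on $\Gamma$ is a combination of $K_R(\omega)$ and $K_R(-\omega)$. By linearity we may thus give each external leg a fixed arrow and the wave function $K_R(\omega_e)$. An *orientation* $o$ is a choice of arrows on the internal lines. At a vertex $v$ we define
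$$\Omega_v=\tfrac12\sum_{\text{ends at }v}\omega_e .$$
By frequency conservation, this is the total frequency on the incoming arrows, and also that on the outgoing ones. It vanishes at a *sink* (all arrows in) and at a *source* (all arrows out).

Fix a graph and real non-zero frequencies on all its lines. Let $I(s)$ be the diagram with propagators $\mathcal G$, with each vertex integrated as $\int_\Gamma dy\,\rho^{s_v}\mathcal V$. Let $E_o(s)$ be the exterior diagram with propagators $g_R(\omega_e)$, with each vertex integrated as $\int_0^\infty dy\,\rho^{s_v}\mathcal V$. The physical diagram is $I=I(0)$. We omit symmetry factors and overall constants. Assume for now that the derivatives in the vertices produce no delta functions on the lines.

For each ordering of the vertices along $\Gamma$, we have an iterated integral of functions that are holomorphic on the cover of a punctured disc. It is evaluated by taking successive primitives, so it does not depend on $\delta$. At fixed $\delta$ it is entire in $s$.

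The propagators and their $y$-derivatives are bounded on $\Gamma$ uniformly in $\delta$, because $\sigma$ is imaginary. The integrand is therefore $O(\prod_v|\rho_v|^{\mathrm{Re}\,s_v-\ell})$, while the circle has length $\beta/2$ in the variable $y$. If all $\mathrm{Re}\,s_v>\ell$, every region with a vertex on the circle drops out as $\delta\to0$.

What remains is an exterior integral, summed over the sheet labels with signs $(-1)^{\tau_v}$. We insert (3.2) on every line. For a given orientation, the dependence on $\tau_v$ is $(-e^{\beta\Omega_v+2\pi is_v})^{\tau_v}$. The sums over sheets then factorise, however many loops there are:
$$I(s)=\sum_o\ \prod_{e\text{ internal}}\big(-n(\omega_e)\big)\prod_v\big(1-e^{\beta\Omega_v+2\pi is_v}\big)\,E_o(s),\qquad \mathrm{Re}\,s_v>\ell .\tag{3.3}$$

For non-derivative couplings there are no delta functions and $\ell=-1$, so we may set $s=0$. We conclude that *for non-derivative couplings, every graph satisfies*
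$$\boxed{\,I=\sum_{o}\ \prod_{e\text{ internal}}\big(-n(\omega_e)\big)\prod_v\big(1-e^{\beta\Omega_v}\big)\,E_o\,}\tag{3.4}$$
*where only orientations without sources or sinks contribute.*

Assigning each Bose factor to one end of its line gives the thermal vertices $\prod n(\omega_e)/n(\Omega_v)$ of the exterior theory. This proves the conjectures of [10, 11]. Appendix B gives the dictionary. Tadpoles are allowed, since $g_R$ is continuous at $y=y'$.

A line forced to carry zero frequency is obtained as a limit, as the derivation of (3.3) did not use frequency conservation. The limit exists if $J(0)\ne0$, because $\tilde N=K_A-nCN$ then stays finite.

## 4 Down to the horizon

With derivative couplings, the exterior integrals can diverge at $s=0$. We now show that (3.4) survives for regular vertices.

### 4.1 A single integral

Let $H$ be a finite sum of functions in spaces $\rho^\mu\mathcal A$. If its expansion at $\rho=0$ has no constant term, we define its finite part term by term:
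$$\mathrm{fp}\!\int_{\rho<\delta}dy\,\rho^\mu=\frac{\delta^\mu}{2\kappa\mu},\qquad\mu\ne0 .$$
The integral of $\rho^\mu dy$ around the circle is $(1-e^{2\pi i\mu})\delta^\mu/(2\kappa\mu)$. This gives Hankel's formula
$$\int_\Gamma dy\,H=\mathrm{fp}\!\int_0^\infty dy\,\big(H|_{\tau=0}-H|_{\tau=1}\big).\tag{4.1}$$
A constant term $H_0$ would add the horizon contribution $-i\beta H_0/2$. In a nested integral it would also generate logarithms. We must show that no such term arises, even when several vertices approach the horizon together.

### 4.2 Trees

Let $\omega_i$ be the incoming external frequencies, and write $\omega_B=\sum_{i\in B}\omega_i$. We take them generic, so that $\omega_B\ne0$ for every proper non-empty set of legs.

Choose one external leg as the root. The tree is computed by solving the field equation iteratively. At each vertex we integrate by parts on the line leading to the root, which produces a current $Q$. The field on that line is $f=\int_\Gamma dy'\,\mathcal GQ$. The last current is integrated against the wave function of the root.

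Consider a line with the set $A$ of external legs behind it. We show by induction that its field has the form
$$f=\sum_{B\subset A}f_B,\qquad f_B\in\rho^{\mu_B-l_B}\mathcal A,\qquad \mu_B=\sigma(\omega_{A\setminus B})-\sigma(\omega_B),\tag{4.2}$$
where the $l_B$ are integers and $l_\emptyset=l_A=0$. In other words, the purely ingoing and purely outgoing parts have no pole. This is true on external legs.

Suppose it holds on the lines feeding a vertex. Then $Q=\sum_BQ_B$ has the same exponents, up to integers. The term $Q_\emptyset$ is built from purely ingoing parts only, and $Q_A$ from purely outgoing parts only. Integrating (2.7) by parts in $\rho$ therefore gives
$$Q_\emptyset\in\rho^{1+\sigma(\omega_A)}\mathcal A,\qquad Q_A\in\rho^{1-\sigma(\omega_A)}\mathcal A .\tag{4.3}$$
For every other $B$, the differences
$$\mu_B-\sigma(\omega_A)=-2\sigma(\omega_B),\qquad \mu_B+\sigma(\omega_A)=2\sigma(\omega_{A\setminus B})$$
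are not real.

In all cases the Frobenius method solves $Lf_B=Q_B$ without logarithms, and without a pole when $B=\emptyset$ or $A$. The field $f$ differs from the sum of these solutions by a combination of $\psi_{\pm\omega_A}$, which we absorb into $f_\emptyset$ and $f_A$. This completes the induction.

The same exponents show that $\psi_{\pm\omega_A}Q$ has no constant term: each $\psi_{\pm\omega_A}Q_B$ either has non-real exponents or lies in $\rho\mathcal A$ by (4.3). Near the horizon, every integrand in the iteration is a combination of these two products. Hence (4.1) applies at every step.

The induction used only that $f$ solves $Lf=Q$. It therefore also covers the exterior iteration $f=\mathrm{fp}\!\int g_RQ$ for any orientation, and this iteration defines a finite $E_o$. Inserting (3.2) at each step gives the factors $-n(\omega_e)$ and $1-e^{\beta\Omega_v}$ as before, and we obtain (3.4).

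It remains to identify $E_o$ without reference to finite parts or to a root. Take an orientation without sources or sinks. Following the arrows forwards and backwards, we see that each line lies on a directed path from the boundary to the boundary. Let $\eta_e\ge1$ be the number of such paths through $e$, and shift
$$\omega_e\to\omega_e+i\epsilon\,\eta_e\tag{4.4}$$
on all lines, external ones included. This respects frequency conservation and leaves the imaginary parts of all exponents unchanged. The exterior induction thus goes through for all $\epsilon\ge0$. No denominator vanishes, including $J(\omega_e)$, so $E_o$ is analytic in a neighbourhood of this half-line.

After the shift, we have
$$K_R=O(\rho^{\epsilon/2\kappa}),\qquad g_R=O(e^{-\epsilon|y-y'|}).$$
Integration against $g_R$ preserves a fall-off $\rho^\alpha$ with $0<\alpha<\epsilon/2\kappa$, and each vertex lowers $\alpha$ by at most $\ell$ (we take $\ell\ge0$). For a tree with $V$ vertices and $\epsilon>2\kappa\ell V$, all fields and currents therefore decay at the horizon. The finite parts are then ordinary integrals. Integration by parts leaves no horizon term, so the choice of root is immaterial.

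We have shown that *for regular vertices and generic frequencies, every tree satisfies (3.4), with $E_o$ the continuation to $\epsilon=0$ of the convergent exterior diagram with frequencies (4.4).*

In particular, if all external arrows point inwards, every orientation of a tree has a sink, and the diagram vanishes. The same holds, with a source, if they all point outwards. These are the Schwinger–Keldysh collapse and KMS conditions, which thus hold for all trees with regular vertices.

### 4.3 Loops

In a loop, derivative couplings can produce products of radial delta functions even at fixed loop momenta. An ultraviolet regulator is needed to define the diagram at all. We use that of Pauli and Villars, and replace each internal propagator, on both sides of (3.4), by
$$g^{\rm reg}=\sum_\alpha b_\alpha\, g|_{m=m_\alpha},\qquad \sum_\alpha b_\alpha m_\alpha^{2l}=0\quad(0\le l<2M).\tag{4.5}$$
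Here $b_0=1$ and $m_0=m$. We choose an integer $M>\ell$ with $2M\ge D$. This depends on the vertices but not on the graph. Formula (3.2) remains valid by linearity.

The two branches of a Green function differ, up to sign, by the solution of (2.2) that vanishes with unit slope at $y=y'$. Its Taylor coefficient of order $l$ in $y-y'$ has degree at most $(l-1)/2$ in $m^2$. In $g^{\rm reg}$ the branches therefore agree through order $4M$. No delta functions arise, and (3.3) holds.

To continue it to $s=0$, we show that the regulator also decouples the two ends of a line near the horizon. By (2.4) and (2.5), for $\rho\le\rho'$,
$$g_R^{\rm reg}=\sum_\alpha\frac{b_\alpha}{C_\alpha}K_{R,\alpha}(\rho)K_{R,\alpha}(\rho')+\rho^{\sigma}\rho'^{-\sigma}Z(\rho,\rho'),$$
$$Z(\rho,\rho')=\frac{i}{2\omega}\sum_\alpha b_\alpha\,a_{\omega,\alpha}(\rho)\,a_{-\omega,\alpha}(\rho').\tag{4.6}$$
Since $a_l$ has degree at most $l$ in $m^2$, all Taylor coefficients of $Z$ of total degree below $2M$ vanish. We can thus write
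$$Z=\sum_{l<M}\rho^lz_l(\rho')+\rho^M\tilde Z(\rho,\rho'),\qquad z_l\in\rho'^{\,2M-l}\mathcal A,$$
where $\tilde Z$ is smooth and vanishes to order $M$ at the origin.

For all $\rho$ and $\rho'$, define $X(\rho,\rho')=\sum_{l<M}\rho^{\sigma+l}\rho'^{-\sigma}z_l(\rho')$, and define a symmetric remainder $R$ by
$$g_R^{\rm reg}=\sum_\alpha\frac{b_\alpha}{C_\alpha}K_{R,\alpha}(\rho)K_{R,\alpha}(\rho')+X(\rho,\rho')+X(\rho',\rho)+R .\tag{4.7}$$
For $\rho\le\rho'$ we have $R=\rho^{\sigma+M}\rho'^{-\sigma}\tilde Z-X(\rho',\rho)$. Both terms are $O(\rho^M\rho'^M)$, the second because $\rho'^{\,l}\rho^{2M-l}\le\rho^M\rho'^M$ for $l<M$. The same bound holds after up to $D$ derivatives $\partial_y=-2\kappa\rho\,\partial_\rho$ at each end.

Thus (4.7) is a finite sum in which each end of the line is of one of two kinds. Either it is *damped* by $\rho^M$, or it is a separate factor in $\rho^{\sigma(\omega_e)}\mathcal A$. External legs are of the second kind.

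Expand $E_o(s)$ accordingly. The vertices with a damped end give a joint integral that is holomorphic for $\mathrm{Re}\,s_v>\ell-M$, a region containing $s=0$. Every other vertex factors out as a single integral
$$\int_0^\infty dy\,\rho^{s_v}H_v,\qquad H_v\in\rho^{2\sigma(\Omega_v)-\ell}\mathcal A .\tag{4.8}$$
It is meromorphic in $s_v$, with simple poles only where $s_v+2\sigma(\Omega_v)$ is an integer. If $\Omega_v\ne0$, it is holomorphic at $s_v=0$. If $v$ is a source or a sink, then $H_v\in\rho\mathcal A$ by (2.7), and it is again holomorphic there.

Call a graph *tadpole-free* if no line joins a vertex to itself and, after any one vertex is deleted, all the others are still connected to the boundary. Suppose that a vertex $v$ of such a graph has both an incoming and an outgoing arrow. We can route an extra frequency from the boundary through these two lines and back, along paths that otherwise avoid $v$. This changes $\Omega_v$, so $\Omega_v\neq0$ for generic frequencies.

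Every $E_o(s)$ is then holomorphic at $s=0$. Since $I(s)$ is entire, we can continue (3.3) there. We conclude that *for regular vertices and generic frequencies, every regulated tadpole-free graph satisfies (3.4), at any loop order, with $E_o$ the continuation of $E_o(s)$ to $s=0$.*

### 4.4 Where the residues went

Suppose that $H_v$ in (4.8) contains a term $H_0\,\rho^{2\sigma(\Omega_v)}$. Including the vertex factor, it contributes
$$\big(1-e^{\beta\Omega_v}\big)\frac{iH_0}{2\Omega_v}\ \longrightarrow\ -\frac{i\beta}{2}H_0\qquad(\Omega_v\to0).\tag{4.9}$$
This is the kind of horizon residue that one meets on expanding the integrand in small frequencies before integrating, as in [12, 14]. For regular vertices it is already contained in the exterior formula, as a pole of $E_o$ against a zero of the vertex factor.

Regularity cannot be dropped. For the non-covariant coupling $\Phi^3/F$, the contact diagram with three ingoing legs has a constant term proportional to $\prod_iJ(\omega_i)^{-1}$. The contour integral is then non-zero, while the sum in (3.4) is empty.

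## 5 Correlation functions out of order

One might expect that real-frequency exterior diagrams compute every operator ordering. We test this on contact diagrams, where the answer is a convergent position space integral. We take a covariant coupling and $m^2\ge0$.

### 5.1 Wightman functions

Let $O=\partial_yf|_{y=0}$ be the boundary operator at fixed spatial momentum. We smear it in time with wave packets $(e^{\beta\omega}-1)\gamma_i(\omega)$, where $\gamma_i$ is a Gaussian times a polynomial and a phase $e^{i\omega T_i}$. The prefactor cancels the poles of the Bose factors.

In real-time perturbation theory, the first correction to $O_j$ is $i\int\theta(t_j-t)[O_j,\mathcal L_{\rm int}]$. The contact contribution to $\langle O_p\cdots O_1\rangle$ is therefore
$$W=i(-i)^p\sum_{j=1}^p\int dt\,dy\ \mathcal V\big(f_1^>,\dots,f_{j-1}^>,f_j^A,f_{j+1}^<,\dots,f_p^<\big).\tag{5.1}$$
Here $f^>$, $f^<$ and $f^A$ are the wave packets made from $(1+n)(K_R-K_A)$, $n(K_R-K_A)$ and $K_A$. We have dropped the delta function of spatial momentum.

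The integral (5.1) converges absolutely. By appendix A, for some $\epsilon_0>0$ we may shift the frequency contour in each packet by any $\alpha\ge-\epsilon_0$. This shows that ingoing parts are $O(e^{\alpha t_-})$ and outgoing parts are $O(e^{-\alpha t_+})$, together with their derivatives in the respective charts. A term containing both kinds is then $O(e^{2(\kappa\ell-\alpha)y-\epsilon_0|t_+|})$ for arbitrarily large $\alpha$. The remaining terms are purely outgoing, and are $O(\rho\,e^{-\epsilon_0|t_+|})$ by regularity. Thus $W$ needs no prescription at the horizon.

We now do the time integral, and collect the terms in which a set $B$ of legs carries $K_A$ and the others carry $K_R$. With $Y_j=e^{\beta(\omega_1+\dots+\omega_j)}$ and $Y_0=1$, their coefficient is
$$(-1)^{|B|-1}\sum_{j\in B}\ \prod_{i<j}(1+n_i)\prod_{i>j}n_i=c_B\prod_in_i,\qquad c_B=(-1)^{|B|-1}\sum_{j\in B}(Y_j-Y_{j-1}).\tag{5.2}$$
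It vanishes if $B$ is empty or contains all legs. For the other sets, put $\Omega=\sum_{i\notin B}\omega_i$ and expand the vertex at the horizon:
$$\mathcal V_B=\rho^{-i\Omega/\kappa}\sum_{l\le\ell}H_{B,l}(\omega)\,\rho^{-l}.$$
The exterior diagram $E_B=\int_0^\infty dy\,\mathcal V_B$ converges for $\mathrm{Im}\,\Omega>\ell\kappa$. Its continuation has poles at $\Omega=il\kappa$, with residues $iH_{B,l}/2$.

At fixed $y$, we shift the frequencies outside $B$ by $i\epsilon/(p-|B|)$ and those in $B$ by $-i\epsilon/|B|$. For positive $\epsilon>\ell\kappa$ we may then exchange the radial and frequency integrals:
$$W=i(-i)^p\sum_B\int_{\mathrm{Im}\,\Omega=\epsilon}\frac{d\Omega}{2\pi}\int d\mu_\Omega\ c_B\,E_B\prod_i\gamma_i .\tag{5.3}$$
The measure $d\mu_\Omega$ is $\prod d\omega_i/2\pi$ over the $p-2$ frequencies that remain independent at fixed $\Omega$.

### 5.2 The horizon term

Let $W_0$ be (5.3) with an infinitesimal $\epsilon>0$. This is the real-frequency rule. Lowering the contour, we pick up the poles in between:
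$$\boxed{\,W=W_0+\frac{i(-i)^p}{2}\sum_B\sum_{l=1}^{\ell}\int d\mu_{il\kappa}\ c_B\,H_{B,l}\prod_i\gamma_i\,}\tag{5.4}$$
The additional terms contain no radial integral. They involve only finitely many Taylor coefficients of the modes at the horizon. Delaying the operators in $B$ by a time $T$ multiplies the term $(B,l)$ by $e^{l\kappa T}$. In contrast, $W_0$ grows more slowly than any exponential, since its $\epsilon$ can be taken arbitrarily small.

On the closed time path, $c_B$ is replaced by $1-e^{\beta\Omega}$, which cancels all of these poles. To see when $c_B$ itself does so, arrange the operators on a circle, which is natural since $Y_p=Y_0$. The sum in (5.2) telescopes on each arc of $B$. If $B$ is a single arc, $c_B$ is proportional to $e^{-\beta\Omega}-1$ and vanishes at the poles.

If $B$ has several arcs, $c_B$ is a signed sum of the $Y_j$ at their endpoints. At fixed $\Omega$, the ratio of two of these is constant only if the legs between the two endpoints make up $B$ or its complement. This is impossible with several arcs, so the exponentials are linearly independent.

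We conclude that *the real-frequency rule misses exactly the horizon terms in (5.4). The thermal factor of such a term vanishes identically if and only if the ingoing and outgoing legs are not interlaced in the cyclic operator ordering.* In particular, there is no horizon term for $p=3$ or for $\ell\le0$. The latter case includes the couplings considered in [15].

### 5.3 An example

Take $\mathcal L_{\rm int}=\frac{g_4}{8}(\nabla\Phi\cdot\nabla\Phi)^2$ at zero spatial momenta, and write $F=F_1\rho+\dots$ and $S_h=S(r_h)$. Near the horizon, the contraction of an ingoing with an outgoing gradient gives a factor $2\omega_i\omega_j/F$. Two gradients of the same kind give no pole. The interlaced sets are $\{2,4\}$ and $\{1,3\}$. For $B=\{2,4\}$ two of the three pairings contribute to the leading pole, and at $\Omega=i\kappa$ we have
$$H_{B,1}=\frac{8g_4\,\omega_1\omega_2\omega_3\omega_4}{F_1S_h^{d-1}J(\omega_1)J(-\omega_2)J(\omega_3)J(-\omega_4)},\qquad c_B=-(e^{\beta\omega_1}-1)(e^{\beta\omega_2}-1).$$
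For $B=\{1,3\}$ the arguments of $J$ are reversed and $c_B$ changes sign.

Choose $\gamma_1=\gamma_3=\gamma$, a real even Gaussian, and $\gamma_2=\gamma_4=e^{i\omega T}\gamma$. For $B=\{2,4\}$ put $\omega_{1,3}=\pm\omega+i\kappa/2$ and $\omega_{2,4}=\pm\omega'-i\kappa/2$, and use $J(-\bar\omega)=\overline{J(\omega)}$. The two integrals factorise and are equal. Adding both sets gives
$$W-W_0=-\frac{8ig_4P^2}{F_1S_h^{d-1}}\sinh\kappa T,\tag{5.5}$$
$$P=\int\frac{d\omega}{2\pi}\,(1+e^{\beta\omega})\Big(\omega^2+\frac{\kappa^2}4\Big)\left|\frac{\gamma(\omega+i\kappa/2)}{J(\omega+i\kappa/2)}\right|^2>0 .$$
The horizon term is thus non-zero on every background (2.1).

Growth at the rate $\kappa=2\pi/\beta$ from near-horizon scattering is well known [17], also for derivative couplings on a string worldsheet [18], and it has been obtained from first-order exterior perturbation theory in two dimensions [19]. What (5.4) adds is an identity, valid at all times and for any number of legs, for the part of the correlator that the real-frequency rule omits.

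## 6 Conclusions

We wrote the contour propagator as a sum of two retarded propagators, each of which factorises in the sheet labels. This reduces every non-derivative diagram to the exterior, and proves the conjectures of [10, 11]. For derivative couplings, regularity at the future and past horizons gives the same formula for all trees and all regulated tadpole-free loop graphs.

The damping mechanism of [3] thus survives interactions, provided $\epsilon$ is first taken larger than a multiple of the surface gravity. On the Poincaré patch, vertices grow only as powers of $y$, so any positive $\epsilon$ is enough. At finite temperature the return to $\epsilon=0$ is harmless on the closed time path, while for interlaced orderings it leaves the horizon term (5.4).

We have not addressed the convergence of the loop momentum integrals or the removal of the regulators. Since the integrands on the two sides of (3.4) agree, these questions are the same in both descriptions. It remains to extend (3.4) to gravitons, and (5.4) to exchange and loop diagrams.

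## A Estimates

Let $\mathrm{Im}\,\omega\ge-\kappa/2$. Then $|l+2\sigma|\ge l/2$, so the recursion (2.3) has a convergent majorant that does not depend on $\omega$. Hence $a_\omega$ is uniformly bounded on a fixed disc.

Since $q=O(e^{-2\kappa y})$, iteration of the Volterra equation
$$a_\omega(y)=1+\int_y^\infty dy'\,\frac{e^{2i\omega(y'-y)}-1}{2i\omega}\,q(y')\,a_\omega(y')$$
gives $a_\omega=1+O(1/|\omega|)$ and $\partial_ya_\omega=O(1)$ at large $|\omega|$, uniformly in $y$. Using Cauchy's estimate near $\rho=0$ and (2.2) elsewhere, we find that every $\rho$-derivative of $a_\omega$ is bounded on $[0,1]$ by a polynomial in $|\omega|$.

In particular $J\to1$ at infinity, so $J$ has finitely many zeros in this half-plane. By section 2.2, a zero with $\mathrm{Im}\,\omega\ge0$ must be of the form $\omega=i\xi$ with $\xi\geq0$. The real function $\Phi=\psi_\omega/w$ would then satisfy
$$\int_0^\infty dy\,w^2\Big[(\partial_y\Phi)^2+\big(\xi^2+Fm^2+F\mathbf k^2/S^2\big)\Phi^2\Big]=0,\qquad\Phi(0)=0,$$
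which is impossible for $m^2\ge0$. Thus $1/J$ is holomorphic and bounded for $\mathrm{Im}\,\omega\ge-\epsilon_0$, for some $\epsilon_0>0$. The Gaussians dominate these polynomial bounds and the exponentials in $c_B$, which justifies the contour shifts of section 5.

## B Static goes ingoing

References [10, 11] use ingoing coordinates and the variable $\zeta=2iy/\beta$, which increases by 1 around the horizon. For a line carrying frequency $\omega$ from $\zeta'$ to $\zeta$, their propagator is
$$\mathbb G(\zeta|\zeta')=-\frac{e^{-\beta\omega(\zeta-\zeta')/2}}{w(\zeta)\,w(\zeta')}\,\mathcal G .$$
The same factor relates their retarded and advanced functions to $g_R$ and $g_A$.

Their general integrand also contains weights $e^{\beta\alpha_v(1-\zeta_v)}$ with real $\alpha_v$ (denoted $\kappa_v$ there), and a function analytic in all the radial variables. This function is bounded and single-valued, so it does not affect the derivation of (3.3). The exponentials amount to imaginary $s_v$, with
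$$2\pi is_v=-\beta\alpha_v+\frac\beta2\sum_{\text{leaving }v}\omega-\frac\beta2\sum_{\text{entering }v}\omega .$$
Each end of a retarded line adds $\omega/2$ to $\Omega_v$, and each end of an advanced line adds $-\omega/2$. In (3.3) the lines then carry $-n\,\mathbb G_{\rm ret}$ or $(1+n)\,\mathbb G_{\rm adv}$, and the vertex factor becomes
$$1-\exp\beta\Big(-\alpha_v+\sum_{\text{retarded, leaving }v}\omega-\sum_{\text{advanced, entering }v}\omega\Big).$$
This is the multiple-discontinuity formula (2.41) of [10], now for an arbitrary graph.
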